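\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\diag}{\operatorname{diag}}

\title{Reflectionless Analytic Difference Operators:\\ Classification of the Isometric Eigenfunction Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Ruijsenaars constructed analytic difference operators with reflectionless eigenfunctions from spectral data $(r,\mu(x))$, and gave sufficient conditions for the eigenfunction transform to be isometric. We find necessary and sufficient conditions, in a class of data larger than his. The transform is isometric if and only if the $r_n$ are imaginary, the normalized multipliers are Stieltjes functions of $e^{2\pi x}$, and an explicit determinant has no real zeros. The last condition holds generically, which confirms an expectation of Ruijsenaars. The non-constant multipliers yield self-adjoint reflectionless operators on $L^2(\R,dx)$ with bound states of arbitrary prescribed energies in $(-2,2)$ and arbitrary finite multiplicities.
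\end{abstract}

\section{Introduction}

This paper concerns the Hilbert space theory of analytic difference operators (A$\Delta$Os)
\begin{equation}\label{A}
A\equiv\exp(-i\partial_x)+V_a(x)\exp(i\partial_x)+V_b(x),
\end{equation}
whose meromorphic coefficients $V_a$, $V_b$ tend to $1$, $0$ for $|\re x|\to\infty$. In Ref.~\cite{I} (Part~I) Ruijsenaars built such operators from $N$ complex numbers $r_n$ and $N$ multipliers $\mu_n(x)$ of period $i$. Of the $r_n$, a number $N_+$ lie in the upper half plane and $N_-$ in the lower one. The operators come with eigenfunctions $\W(x,p)$, of eigenvalue $2\cosh p$, that behave as $e^{ixp}$ for $\re x\to\infty$ and as $a(p)e^{ixp}$ for $\re x\to-\infty$.

In Ref.~\cite{III} (Part~III) he studied the transform
\begin{equation}\label{F}
\F:\ L^2(\R,dp)\to L^2(\R,dx),\qquad (\F\phi)(x)\equiv(2\pi)^{-1/2}\int_{\R}dp\,\W(x,p)\phi(p).
\end{equation}
Let us write
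\begin{equation}\label{mu}
\mu_n(x)=-ie^{r_n}m_n(X),\qquad X\equiv e^{2\pi x}.
\end{equation}
The main result of Part~III is that $\F$ is isometric, and gives rise to a self-adjoint version $\hat A$ of $A$ with $N_+$ simple eigenvalues, under four requirements:
\begin{itemize}\itemsep0pt
\item[(R1)] the $r_n$ are imaginary and the $m_n$ are real for real $x$;
\item[(R2)] the $m_n$ are constants $1/\nu_n$;
\item[(R3)] the $\nu_n$ are positive;
\item[(R4)] a certain determinant $\tau(x)$ has no zeros for $\im x\in[-1,0]$.
\end{itemize}
It was left open to what extent these are necessary. Moreover, (R4) was derived from (R1)--(R3) only for $N_+N_-=0$, or under an extra restriction on $r$. Ruijsenaars expected (R4) to follow for generic data, and stated that he could not prove this.

We settle these questions, and we do so for a larger class of data. We allow $m_n$ to be any rational function that is finite and nonzero at $X=0$ and $X=\infty$. The class of Part~I is the subclass $m_n(0)=m_n(\infty)$. We call the data \emph{Stieltjes} when all $r_n$ are imaginary and
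\begin{equation}\label{St}
m_n(X)=c_n+\sum_{j=1}^{k_n}\frac{\gamma_{nj}}{b_{nj}-X},\qquad c_n,\gamma_{nj},b_{nj}>0,\qquad k_n\ge0,
\end{equation}
with $b_{n1},\dots,b_{nk_n}$ distinct. An entire function $\Delta(x)$, defined in \eqref{Delta}, takes the place of $\tau(x)$. For constant multipliers the two have the same zeros.

Our main result, Theorem~\ref{main}, reads as follows: \emph{$\F$ is isometric if and only if the data are Stieltjes and $\Delta$ has no real zeros.} This is also equivalent to symmetry of $A$ on $\F C_0^\infty(\R)$. The theorem and the results accompanying it extend Part~III in four ways.
\begin{enumerate}\itemsep1pt
\item Within the class of Part~I, the requirements (R1)--(R4) are necessary. No choice of complex $r_n$ or non-constant $\mu_n$ in that class gives an isometry.
\item In the larger class there are new self-adjoint operators. The energy $2\cosh r_n$ has multiplicity $k_n+1$ when $\im r_n>0$ and $k_n$ when $\im r_n<0$, whereas the scattering operator depends on $r$ only (Theorem~\ref{spec}).
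\item Given (R1)--(R3), $\tau$ never vanishes in the open strip, and (R4) holds off a closed null set of $\nu$'s. We also find exactly those $r$ for which this set is empty (Lemmas~\ref{A2}--\ref{A4}).
\item When isometry fails, we count the positive and negative eigenvalues of ${\bf 1}-\F^*\F$ for a large class of data (Theorem~\ref{defect}).
\end{enumerate}
Our negative statements concern the transform $\F$ and the domain $\F C_0^\infty(\R)$. They do not exclude self-adjoint versions of $A$ on other domains.

We add some remarks on earlier work. That isometry can fail by an operator of finite rank was found in Ref.~\cite{hilb}, for the reflectionless relativistic Calogero--Moser eigenfunctions. Special cases with reflection are treated in Ref.~\cite{HR}. Refs.~\cite{RCD,higher} study related transforms built on Cauchy systems, and Ref.~\cite{higher} proves isometry under sufficient conditions. Odake and Sasaki \cite{OS} obtain reflectionless A$\Delta$Os by Darboux transformations, and note that hermiticity requires absence of zeros in a strip. We know of no earlier classification, and of no earlier occurrence of the multipliers \eqref{St} in this setting.

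Part~III proves symmetry by shifting a contour in the $x$-plane, and then deduces isometry from scattering theory. Our route is different. We calculate $\F\F^*$ and the Fredholm index of $\F$, and these two together determine the signature of ${\bf 1}-\F^*\F$. The use of a winding number for the index of a wave operator is taken from the work of Kellendonk and Richard on Levinson's theorem \cite{KR,Ri}. There isometry is known beforehand, while here it is the conclusion. Our formula for $\F\F^*$ extends Lemma~4.2 of Part~III. Positivity arguments for the zeros of Cauchy-type determinants occur in Appendix~A of Part~III and in the theory of Benjamin--Ono type equations, see e.g.\ Ref.~\cite{Ma}.

Section~2 sets up the transform and shows that symmetry and isometry are equivalent. Section~3 deals with $\F\F^*$, and Section~4 with the index. The classification and the spectral resolution follow in Section~5. All results on the location of the zeros of $\Delta$ are collected in Appendix~A.

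\section{Symmetry and time-dependent scattering theory}

Let $N=N_++N_-\ge1$, $I_+\equiv\{1,\dots,N_+\}$ and $I_-\equiv\{N_++1,\dots,N\}$. Put $z_n\equiv e^{r_n}$ and $\theta_n\equiv\im r_n$. Throughout we assume
\begin{equation}\label{r}
\pm\theta_n\in(0,\pi)\quad(n\in I_\pm),\qquad z_m\ne z_n^{\pm1}\quad(m\ne n),
\end{equation}
and we take $m_n$ rational, with $m_n(0),m_n(\infty)\in\C\setminus\{0\}$. We set
\begin{equation}
\begin{array}{llll}
\sigma_n\equiv r_n-i\pi,& \alpha_n\equiv\theta_n,& f_n(X)\equiv Xm_n(X),& n\in I_+,\\
\sigma_n\equiv r_n+i\pi,& \alpha_n\equiv\theta_n+\pi,& f_n(X)\equiv m_n(X),& n\in I_-.
\end{array}
\end{equation}
Thus $e^{\sigma_n}=-z_n$, $|\im\sigma_n|<\pi$ and $\alpha_n\in(0,\pi)$. We write $f_n=P_n/Q_n$, with $P_n,Q_n$ coprime polynomials and $Q_n$ monic. Then $Q_n(0)\ne0$, and $\delta_n\equiv\deg P_n\ge\deg Q_n$ is the degree of $f_n$.

Define the matrices
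\begin{equation}
S_{mn}\equiv\frac{i}{z_mz_n-1},\qquad T(x)\equiv\diag(T_n(x)),\qquad T_n(x)\equiv f_n(X)e^{-2i\sigma_nx}.
\end{equation}
By Cauchy's determinant formula, $S$ and its principal submatrices are regular. For large $|\re x|$ the modulus of $T_n(x)$ is of the exact order $e^{2\alpha_n\re x}$. Hence the system
\begin{equation}\label{sys}
(S+T(x))u(x)=i\zeta,\qquad \zeta\equiv(1,\dots,1)^t,
\end{equation}
has a unique meromorphic solution, and
\begin{equation}\label{uas}
u\to0,\quad T_nu_n\to i\quad(\re x\to\infty),\qquad u\to iS^{-1}\zeta\quad(\re x\to-\infty).
\end{equation}
With $u_n=z_nR_n$, this is the system $(D+C)R=\zeta$ of Part~III, multiplied by $i$. Multiplying the $n$th column of $S+T$ by $Q_n(X)$, we see that
\begin{equation}\label{Delta}
\Delta(x)\equiv\det(S+T(x))\prod_{n=1}^NQ_n(X)
\end{equation}
is entire, and that every pole of $u$ is a zero of $\Delta$. The real zeros of $\Delta$ are finite in number. We denote their total multiplicity by $n_0$. For constant multipliers the tau-function is $\tau=\Delta/\det T$.

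The wave function and the potentials are
\begin{gather}
\W(x,p)\equiv e^{ixp}w(x,e^p),\qquad w(x,z)\equiv1-\sum_{n=1}^N\frac{u_n(x)}{z_nz-1},\\
V_a(x)\equiv\frac{\lambda(x)}{\lambda(x+i)},\qquad V_b(x)\equiv\sum_{n=1}^N\frac{u_n(x-i)-u_n(x)}{z_n},
\end{gather}
where
\begin{equation}\label{lam}
\lambda(x)\equiv w(x,0)=1+\zeta^tu(x)=\frac{\det(S+T(x)+i\zeta\zeta^t)}{\det(S+T(x))}.
\end{equation}
The system \eqref{sys} is equivalent to
\begin{equation}\label{interp}
w(x,z_n)=-iT_n(x)u_n(x),\qquad n=1,\dots,N.
\end{equation}
In particular, the limit of $w(x,z)$ for $\re x\to-\infty$ vanishes at each $z_n$. At $z=e^p$ it is therefore equal to
\begin{equation}
a(p)\equiv\prod_{n=1}^N\frac{e^p-z_n}{e^p-z_n^{-1}}.
\end{equation}
It follows that $\lambda$ has nonzero limits for $\re x\to\pm\infty$, so that $V_a\to1$ and $V_b\to0$.

We denote the Fourier transform, given by \eqref{F} with $\W=e^{ixp}$, by $\F_0$. We write $M$ for multiplication by $2\cosh p$, and put $\hat p\equiv-i\partial_x$ and $\hat A_0\equiv\F_0M\F_0^{-1}$.

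\begin{lemma}\label{L21}
We have $A\W=2\cosh(p)\W$. For $\phi\in C_0^\infty(\R)$ the function $\F\phi$ is meromorphic and $A\F\phi=\F M\phi$. If $u$ has a real pole, then $\F\phi\notin L^2(\R)$ for some such $\phi$. Otherwise $\F$ is bounded, and
\begin{equation}\label{U}
\F=\mathcal U\F_0,\qquad \mathcal U\equiv{\bf 1}-\sum_{n=1}^Nu_n(x)\,(z_ne^{\hat p}-1)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
The eigenvalue equation is proved as in Theorem~2.3 of Part~I. We give the argument, since our multipliers are more general. Put $\Phi\equiv(A-2\cosh p)\W$. Then $e^{-ixp}\Phi$ is rational in $z=e^p$. It vanishes at $z=\infty$ by the definition of $V_b$, and is regular at $z=0$ by that of $V_a$. So it equals $-\sum_nv_n(x)/(z_nz-1)$ for certain $v_n$.

Now \eqref{interp} says that $\W(x,r_n)$ is $ie^{2ir_nx}T_n(x)$ times the residue of $\W$ at $p=-r_n$. This factor has period $i$ and $\cosh$ is even, so $\Phi$ obeys the same relations. They read $(S+T)v=0$, whence $v=0$.

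Fourier transforms of $C_0^\infty$-functions are entire, which gives the second assertion. If $u$ has a real pole, then so does $\F\phi$ for suitable $\phi$, because the functions $(z_ne^p-1)^{-1}$ are linearly independent. If not, all factors in \eqref{U} are bounded.
\end{proof}

Whenever we treat $\F$ as a Hilbert space operator, it is understood that $u$ has no real poles. By Lemma~\ref{L21}, $A$ then maps $\mathcal P\equiv\F C_0^\infty(\R)$ into itself.

\begin{lemma}\label{L22}
Put $\omega_\pm(p)\equiv1$ for $\pm p>0$ and $\omega_\pm(p)\equiv a(p)$ for $\pm p<0$. Then
\begin{equation}\label{wave}
\lim_{t\to\pm\infty}\|(\F-\F_0\omega_\pm)e^{-itM}\phi\|=0,\qquad \phi\in L^2(\R).
\end{equation}
The operator $A$ is symmetric on $\mathcal P$ if and only if $\F$ is isometric. In that case $|a|=|\lambda|=1$ on $\R$.
\end{lemma}

\begin{proof}
We have $x(t)\equiv e^{it\hat A_0}xe^{-it\hat A_0}=x+2t\sinh\hat p$ on the common core $\F_0C_0^\infty(\R)$. For fixed $L$, the operator $(x(t)-L)/t$ therefore tends to $2\sinh\hat p$ in the strong resolvent sense. The limit has no eigenvalues, so the spectral projection of $x(t)$ for $(L,\infty)$ tends strongly to that of $\pm\hat p$ for $(0,\infty)$, cf.\ Section~VIII.7 of Ref.~\cite{RS}. Each $u_n$ is a uniform limit of step functions. Hence $e^{it\hat A_0}\mathcal Ue^{-it\hat A_0}\to\omega_\pm(\hat p)$ strongly, which is \eqref{wave}.

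If $\F$ is isometric, symmetry follows from $A\F\phi=\F M\phi$. Conversely, assume symmetry and take $\phi\in C_0^\infty(\R)$. Then $\|\F e^{-itM}\phi\|^2$ has vanishing $t$-derivative, so \eqref{wave} gives $\|\F\phi\|=\|\omega_+\phi\|=\|\omega_-\phi\|$. Choosing $\phi$ with support in either half line, we get $|a|=1$. Thus $\F$ is isometric.

Finally, $e^{-isx}\mathcal Ue^{isx}\to\lambda(x)$ strongly for $s\to-\infty$, and a strong limit of isometries is an isometry.
\end{proof}

We shall use the following known theorem, cf.\ Ref.~\cite{CH} and Section~4.4 of Ref.~\cite{Ri}. Consider the $C^*$-algebra generated by the operators $h(x)g(\hat p)$, with $h,g$ continuous on $[-\infty,\infty]$. Restricting $h(x)g(p)$ to the boundary of the square $[-\infty,\infty]^2$ defines a symbol homomorphism, whose kernel consists of the compact operators. An element is Fredholm if and only if its symbol has no zeros. Its index (the dimension of the kernel minus that of the cokernel) is then the winding number of the symbol, taken counterclockwise in the $(x,p)$-plane.

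The symbol of $\mathcal U$ equals $\lambda(x)$ on the side $p=-\infty$, equals $a(p)$ on the side $x=-\infty$, and equals $1$ on the other two sides. Let $[\arg h]$ denote the increase of a continuous argument of $h$ along $\R$. When $|\lambda|=1$ on $\R$, the operator $\F$ is thus Fredholm, with
\begin{equation}\label{ind0}
2\pi\ind\F=[\arg\lambda]-[\arg a].
\end{equation}

\section{The operator $\F\F^*$}

Suppose $|a|=1$ on $\R$. Then $a(p)\overline{a(\bar p)}=1$ identically. By \eqref{r} no cancellation occurs in $a$, so comparing zeros and poles gives $\{z_n\}=\{1/\bar z_n\}$. Hence there is an involution $n\mapsto n'$, preserving $I_\pm$, such that
\begin{equation}\label{inv}
r_{n'}=-\bar r_n,\qquad \sigma_{n'}=-\bar\sigma_n .
\end{equation}
We call the data \emph{Hermitian} when \eqref{inv} holds and in addition $f_{n'}(X)=\overline{f_n(\bar X)}$ for all $n$. Our first goal is to show that isometry forces the data to be Hermitian. We put
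\begin{equation}
K\equiv{\bf 1}-\F\F^*,\qquad \varphi_n(x)\equiv e^{(\pi-i\sigma_n)x}u_n(x),\qquad Y\equiv e^{2\pi y}.
\end{equation}
Up to a factor $-1$ or $-X$, the function $\varphi_n$ is the residue of $\W$ at $p=-r_n$. Therefore
\begin{equation}\label{eig}
A\varphi_n=2\cosh(r_n)\varphi_n .
\end{equation}
From $\varphi_n=e^{(\pi+i\sigma_n)x}T_nu_n/f_n(X)$ and \eqref{uas} we get $\varphi_n(y+ik)/\varphi_n(y)\to z_n^{-k}$ for $y\to\infty$ and $k\in\mathbb Z$. The Vandermonde determinant of the $z_n^{-1}$ is nonzero, so
\begin{equation}\label{Cas}
\det\big(\varphi_n(y+ik)\big)_{n,k=1}^N\ne0\qquad\text{for large real }y.
\end{equation}
In particular, the $\varphi_n$ are linearly independent over the $i$-periodic meromorphic functions.

\begin{lemma}\label{L31}
Assume \eqref{inv}, and assume $|\lambda|=1$ on $\R$. Then $K$ has the continuous integral kernel
\begin{equation}\label{K}
K(x,y)=\sum_{n=1}^N\varphi_n(x)\overline{\varphi_{n'}(y)}\;\frac{f_n(X)-\overline{f_{n'}(Y)}}{X-Y}.
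\end{equation}
\end{lemma}

\begin{proof}
For real $x,y$ we expand in partial fractions,
\begin{equation}\label{pf}
w(x,z)\overline{w(y,\bar z)}=1+\sum_\beta\frac{c_\beta(x,y)}{z/\beta-1}.
\end{equation}
Here $\beta$ runs over the $2N$ distinct points $z_n^{\pm1}=-e^{\pm\sigma_n}$. Using \eqref{interp} and $1/\bar z_n=z_{n'}$, we find
\begin{equation}
c_{z_n}=iT_n(x)u_n(x)\overline{u_{n'}(y)},\qquad c_{1/z_n}=-iu_n(x)\overline{T_{n'}(y)u_{n'}(y)}.
\end{equation}
These are products of a bounded smooth function of $x$ and one of $y$. The operator $\F\F^*=\mathcal U\mathcal U^*$ is obtained from \eqref{pf} by putting $z=e^{\hat p}$, with the functions of $x$ on the left and those of $y$ on the right.

For $\beta=-e^\sigma$ with $|\im\sigma|<\pi$, we have $(e^p/\beta-1)^{-1}=-\frac12+\frac12\tanh\frac{p-\sigma}2$. The corresponding function of $\hat p$ has the kernel
\begin{equation}
-\frac12\delta(t)+{\rm p.v.}\,\frac{ie^{i\sigma t}}{2\sinh\pi t},\qquad t=x-y.
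\end{equation}
Putting $z=0$ in \eqref{pf} gives $\sum_\beta c_\beta(x,x)=1-|\lambda(x)|^2=0$. So the delta functions cancel, and so do the singularities at $t=0$. We are left with
\begin{equation}
K(x,y)=\sum_{n=1}^Nu_n(x)\overline{u_{n'}(y)}\;\frac{T_n(x)e^{i\sigma_nt}-\overline{T_{n'}(y)}e^{-i\sigma_nt}}{2\sinh\pi t}.
\end{equation}
The numerator equals $(f_n(X)-\overline{f_{n'}(Y)})e^{-i\sigma_n(x+y)}$, and $2\sinh\pi t=(X-Y)e^{-\pi(x+y)}$. This yields \eqref{K}.
\end{proof}

\begin{lemma}\label{L32}
If $\F$ is isometric, then the data are Hermitian.
\end{lemma}

\begin{proof}
By Lemma~\ref{L22}, the assumptions of Lemma~\ref{L31} hold and $\F$ is Fredholm. Thus $K$ is a projection of finite rank. For real $y$ that are not poles of the $f_n(Y)$, the functions $K(\cdot,y)$ are meromorphic by \eqref{K}. They span a finite-dimensional space, so all their poles lie in one countable set.

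For $y$ outside a countable set, the points $y+ik$, $k=1,\dots,N$, are then poles neither of $K(\cdot,y)$ nor of any $\varphi_n$. Since $X-Y$ vanishes at these points, we must have
\begin{equation}
\sum_{n=1}^N\varphi_n(y+ik)\,\overline{\varphi_{n'}(y)}\,\big(f_n(Y)-\overline{f_{n'}(Y)}\big)=0,\qquad k=1,\dots,N.
\end{equation}
For large $y$ we have $\varphi_{n'}(y)\ne0$, and \eqref{Cas} holds. Hence $f_n(Y)=\overline{f_{n'}(Y)}$ for infinitely many real $Y$, and the lemma follows.
\end{proof}

Now let the data be Hermitian, and let $\Pi$ be the permutation matrix of $n\mapsto n'$. Then $\Pi T(x)$ is a Hermitian matrix for real $x$. With $Z\equiv\diag(z_n)$ we have
\begin{equation}\label{G}
\Pi S=\bar ZG,\qquad G_{mn}\equiv\frac{i}{z_n-\bar z_m},\qquad G^*=G,\qquad \im(\Pi S)=-\tfrac12\zeta\zeta^t,
\end{equation}
where $\im E\equiv(E-E^*)/2i$. For $s\ge0$ we introduce
\begin{equation}\label{Es}
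E_s(x)\equiv\Pi(S+T(x))-is{\bf 1}_N,\qquad \Delta_s(x)\equiv\det E_s(x)\prod_{n=1}^NQ_n(X).
\end{equation}
The function $\Delta_s$ is entire, $\Delta_0=\pm\Delta$, and $\prod_nQ_n(X)$ is real for real $x$. From \eqref{lam}, \eqref{G} and $\Pi\zeta=\zeta$ we obtain
\begin{equation}\label{lam2}
\lambda(x)=\overline{\Delta_0(x)}/\Delta_0(x),\qquad x\in\R.
\end{equation}
So Lemma~\ref{L31} applies to Hermitian data, and $\F$ is Fredholm.

We call Hermitian data \emph{contractive} when $f_n$ is constant for $n\ne n'$, and has the form
\begin{equation}\label{Her}
f_n(X)=cX+d+\sum_j\frac{e_j}{b_j-X},\qquad c\ge0,\quad e_j>0,\quad d,b_j\in\R,
\end{equation}
for $n=n'$. Since $f_n$ is not constant for $n\in I_+$, all pairs $n\ne n'$ then lie in $I_-$. Stieltjes data are contractive.

\begin{lemma}\label{L33}
For Hermitian data, $K$ has rank $\sum_n\delta_n$. We have $K\ge0$ if and only if the data are contractive.
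\end{lemma}

\begin{proof}
We write
\begin{equation}\label{Bez}
\frac{f_n(X)-f_n(Y)}{X-Y}=\sum_{j,k=0}^{\delta_n-1}(B_n)_{jk}\frac{X^jY^k}{Q_n(X)Q_n(Y)}.
\end{equation}
The symmetric matrix $B_n$ is the Bezoutian of $P_n$ and $Q_n$. It is regular because they are coprime \cite{KN}. With $\xi_{nj}\equiv X^j\varphi_n/Q_n(X)$, the kernel \eqref{K} becomes
\begin{equation}\label{Kxi}
K(x,y)=\sum_{n=1}^N\sum_{j,k=0}^{\delta_n-1}(B_n)_{jk}\,\xi_{nj}(x)\overline{\xi_{n'k}(y)}.
\end{equation}
Both $u_n$ and $T_nu_n=i-(Su)_n$ are regular on $\R$, and hence so is $u_n/Q_n$. By \eqref{uas} we have $\xi_{nj}=O(e^{-(\pi+\im\sigma_n)|x|})$, so $\xi_{nj}\in L^2(\R)$. These functions are linearly independent by \eqref{Cas}. Thus $K$ has the rank and signature of the coefficient matrix in \eqref{Kxi}.

A pair $n\ne n'$ contributes a regular block of size $2\delta_n$ with zero diagonal. This is non-negative only for $\delta_n=0$. For $n=n'$, taking $Y=\bar X$ in \eqref{Bez} shows that $B_n\ge0$ implies $\im f_n(X)/\im X\ge0$. The real rational functions with this property are those of the form \eqref{Her}. Conversely, \eqref{Her} turns the left side of \eqref{Bez} into $c+\sum_je_j/(b_j-X)(b_j-Y)$, so that $B_n\ge0$.
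\end{proof}

\section{The Fredholm index}

In this section the data are Hermitian. We let $n_c$ be the number of pairs $\{n,n'\}$ with $n\ne n'$, and $n_\infty$ the number of $n=n'$ with $m_n(\infty)<0$. For $n=n'$ we let $\iota_n$ be the number of poles in $(0,\infty)$ where $f_n$ jumps from $+\infty$ to $-\infty$, minus the number where it jumps from $-\infty$ to $+\infty$. Finally, $\iota\equiv\sum_{n=n'}\iota_n$.

We need a continuous argument for determinants. The eigenvalues of a regular matrix $E$ with $\im E\le0$ have arguments in $[-\pi,0]$, and we denote the sum of these arguments by $\Arg E$. This is a continuous function of $E$, and it is an argument of $\det E$. It is additive under direct sums. For Hermitian $E$ it equals $-\pi$ times the number of negative eigenvalues. It is also invariant under $E\mapsto L^*EL$ with $L$ regular. Indeed, this map multiplies $\det E$ by a positive number, and $GL_N(\C)$ is connected.

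\begin{lemma}\label{L41}
We have
\begin{equation}\label{ArgS}
\Arg(\Pi S)=-\pi N_--\sum_n\theta_n.
\end{equation}
For $s>0$ the function $\Delta_s$ has no real zeros, and
\begin{equation}\label{ArgD}
[\arg\Delta_s]=\pi(\iota-n_c-n_\infty)-\Arg(\Pi S-is{\bf 1}_N).
\end{equation}
When $n_0=0$, this also holds for $s=0$.
\end{lemma}

\begin{proof}
For $m,n\in I_\pm$ we have $G_{mn}=\pm\int_0^\infty dt\,e^{\pm it(z_n-\bar z_m)}$. So the $I_+$-block of $G$ is positive definite and the $I_-$-block is negative definite. Hence $G$ is regular and $\Arg G=-\pi N_-$. The matrices $(1-t+t\bar Z)G$, $t\in[0,1]$, are regular, with imaginary part $-t\zeta\zeta^t/2$. Along this path the argument of the determinant changes by $-\sum_n\theta_n$. This proves \eqref{ArgS}.

Let $x_0\in\R$, and let $J$ be the set of those $n$ for which $T_n$ has a pole at $x_0$. It is invariant under $n\mapsto n'$. Let $E'$ be the principal submatrix of $E_s(x_0)$ on the complement of $J$. Then $\Delta_s(x_0)$ is a nonzero multiple of $\det E'$. For $s>0$ we have $\im E'<0$, so $\Delta_s(x_0)\ne0$. For $s=n_0=0$ the matrix $E'$ is regular by assumption.

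Thus $\vartheta(x)\equiv\Arg E_s(x)$ is continuous away from the real poles of $T$, and agrees with $\arg\Delta_s$ modulo $\pi$. To find its jump at $x_0$, define a diagonal matrix $L(x)$ as follows. We put $L_n=1$ for $n\notin J$, and $L_n=|T_n|^{-1/2}$ for $n=n'\in J$. For a pair in $J$ we take $L_n=\overline{L_{n'}}=T_n^{-1/2}$, with any choice of root.

As $x\to x_0$ from either side, $L^*E_sL$ tends to a direct sum. Its summands are $E'$, the signs of the $T_n$ with $n=n'\in J$, and one block $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ for each pair in $J$. The jumps of $\vartheta$ therefore add up to $-\pi\iota$.

The same scaling with $J=\{1,\dots,N\}$ gives $\vartheta(\infty)=-\pi(n_c+n_\infty)$. Also, $\vartheta(-\infty)=\Arg(\Pi S-is{\bf 1}_N)$. Since $[\arg\Delta_s]$ equals $\vartheta(\infty)-\vartheta(-\infty)$ minus the sum of the jumps, \eqref{ArgD} follows.
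\end{proof}

\begin{lemma}\label{L42}
Assume that $n_0=0$, or that the data are contractive. Then
\begin{equation}\label{ind}
\ind\F=n_0+n_c+n_\infty-\iota-N_+ .
\end{equation}
\end{lemma}

\begin{proof}
Write $\Delta_0=q\tilde\Delta$, where $q$ is the monic real polynomial of degree $n_0$ that carries the real zeros. By \eqref{lam2} we have $[\arg\lambda]=-2[\arg\tilde\Delta]$. We claim that
\begin{equation}\label{lim}
[\arg\tilde\Delta]+\pi n_0=\pi(\iota-n_c-n_\infty)-\Arg(\Pi S).
\end{equation}
For $n_0=0$ this is \eqref{ArgD}.

For contractive data, let $\Gamma$ be the real axis with small indentations \emph{below} the zeros of $q$. By Lemmas~\ref{L41} and~\ref{A1}, $\Delta_s$ has no zeros for $s>0$ and $-1/4<\im x\le0$. So we may calculate $[\arg\Delta_s]$ along $\Gamma$. On a compact part of $\Gamma$, $\Delta_s$ tends uniformly to the zero-free function $\Delta_0$ as $s\downarrow0$. On the two tails the increments are differences of values of $\vartheta$, and these converge too. The limit is the increase of $\arg\Delta_0$ along $\Gamma$, which is the left side of \eqref{lim}. This proves the claim.

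Combining \eqref{lim} and \eqref{ArgS}, we get
\[
[\arg\lambda]=2\pi(n_0+n_c+n_\infty-\iota-N_-)-2\sum_n\theta_n .
\]
The $n$th factor of $a$ contributes $\pm2\pi-2\theta_n$ to $[\arg a]$ for $n\in I_\pm$. Hence $[\arg a]=2\pi(N_+-N_-)-2\sum_n\theta_n$, and \eqref{ind0} gives \eqref{ind}.
\end{proof}

For $N=N_+=1$ and $\nu_1>0$ the formula gives $\ind\F=-1$. This agrees with Part~III, and confirms the orientation in \eqref{ind0}.

\begin{theorem}\label{defect}
Assume that the data are Hermitian, that $u$ has no real poles, and that $n_0=0$ or the data are contractive. Let $\kappa_+$ and $\kappa_-$ be the numbers of positive and negative eigenvalues of the coefficient matrix in \eqref{Kxi}. Then ${\bf 1}-\F^*\F$ has finite rank. It has exactly $\kappa_-$ negative eigenvalues and
\begin{equation}\label{pos}
\kappa_++n_0+n_c+n_\infty-\iota-N_+
\end{equation}
positive ones, counting multiplicity. For contractive data we have ${\bf 1}-\F^*\F\ge0$ and
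\begin{equation}\label{rank}
\operatorname{rank}({\bf 1}-\F^*\F)=n_0+n_c+n_\infty+n_-,
\end{equation}
where $n_-$ is the total number of poles of $m_1,\dots,m_N$ in $(-\infty,0)$.
\end{theorem}

\begin{proof}
By the polar decomposition, $\F^*\F$ on $(\ker\F)^\perp$ is unitarily equivalent to $\F\F^*$ on $(\ker\F^*)^\perp$. So ${\bf 1}-\F^*\F$ and $K$ have the same nonzero eigenvalues, except that the multiplicity of the eigenvalue $1$ changes from $\dim\ker\F^*$ to $\dim\ker\F$. This gives $\kappa_-$ negative and $\kappa_++\ind\F$ positive eigenvalues, and \eqref{pos} follows from \eqref{ind}.

For contractive data we have $\kappa_-=0$ and $\kappa_+=\sum_n\delta_n$. Each pole of \eqref{Her} in $(0,\infty)$ contributes $1$ to $\iota$. There is no pole at $0$, and there is a simple pole at $\infty$ precisely for $n\in I_+$. Thus $\sum_n\delta_n=\iota+n_-+N_+$, which gives \eqref{rank}.
\end{proof}

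\section{Classification, bound states and spectral resolution}

We can now prove the main result.

\begin{theorem}\label{main}
For all data specified in Section~2, the following are equivalent.
\begin{itemize}\itemsep0pt
\item[(i)] $\mathcal P=\F C_0^\infty(\R)$ is contained in $L^2(\R)$, and $A$ is symmetric on it.
\item[(ii)] $\F$ is an isometry from $L^2(\R,dp)$ into $L^2(\R,dx)$.
\item[(iii)] The data are Stieltjes, and $\Delta$ has no real zeros.
\end{itemize}
\end{theorem}

\begin{proof}
Lemmas~\ref{L21} and~\ref{L22} show that (i) and (ii) are equivalent.

Assume (iii). Then $u$ has no real poles and the data are contractive. All four terms on the right side of \eqref{rank} vanish, so $\F^*\F={\bf 1}$.

Assume (ii). By Lemma~\ref{L32} the data are Hermitian. As $K$ is a projection, they are contractive by Lemma~\ref{L33}. So \eqref{rank} applies, and its four non-negative terms must vanish. Thus $\Delta$ has no real zeros, all $r_n$ are imaginary, all $m_n(\infty)$ are positive, and all $b_j$ in \eqref{Her} are positive.

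For $n\in I_-$ this is \eqref{St}. For $n\in I_+$ we have $f_n(0)=0$, so \eqref{Her} can be written as $f_n=cX+\sum_j(e_j/b_j)X/(b_j-X)$. Dividing by $X$, we again obtain \eqref{St}.
\end{proof}

For Stieltjes data we introduce the functions
\begin{equation}
\begin{array}{ll}
\psi_{n0}\equiv c_n^{1/2}\varphi_n,\qquad \psi_{nj}\equiv(\gamma_{nj}b_{nj})^{1/2}\,\varphi_n/(b_{nj}-X),& n\in I_+,\\[1mm]
\psi_{nj}\equiv\gamma_{nj}^{1/2}\,\varphi_n/(b_{nj}-X),& n\in I_-,
\end{array}
\end{equation}
where $j=1,\dots,k_n$. By \eqref{eig} and the $i$-periodicity of $X$, they are eigenfunctions of $A$ with eigenvalue $2\cosh r_n$.

\begin{theorem}\label{spec}
Assume (iii). Then the $\psi_{nj}$ form an orthonormal basis of $\operatorname{Ran}(\F)^\perp$. The A$\Delta$O $A$ is essentially self-adjoint on the dense subspace $\mathcal P\oplus\operatorname{Span}(\psi_{nj})$. Its closure $\hat A$ has absolutely continuous spectrum $[2,\infty)$ of multiplicity two. The rest of its spectrum consists of the eigenvalues $2\cosh r_n$, with multiplicity
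\begin{equation}
k_n+1\quad(n\in I_+),\qquad k_n\quad(n\in I_-).
\end{equation}
The strong limits $U_\pm$ of $e^{it\hat A}e^{-it\hat A_0}\F_0$ for $t\to\pm\infty$ exist and equal $\F\omega_\pm^{-1}$. The scattering operator $U_+^*U_-$ is multiplication by $1/a(p)$ for $p>0$ and by $a(p)$ for $p<0$.
\end{theorem}

\begin{proof}
Substituting \eqref{St} in \eqref{K} gives
\begin{equation}
K(x,y)=\sum_{n,j}\psi_{nj}(x)\overline{\psi_{nj}(y)}.
\end{equation}
The $\psi_{nj}$ are linearly independent combinations of the $\xi_{nj}$, and $K$ is the projection onto $\operatorname{Ran}(\F)^\perp$. The relation $K^2=K$ then forces their Gram matrix to be the identity.

Thus $\F$ and this basis identify $A$ on the stated subspace with the direct sum of $M$ on its core $C_0^\infty(\R)$ and a real diagonal matrix. The numbers $2\cosh r_n$ are distinct by \eqref{r}. This proves the assertions on self-adjointness and spectrum. The remaining ones follow from \eqref{wave}, since $e^{it\hat A}\F=\F e^{itM}$ and $|\omega_\pm|=1$.
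\end{proof}

We end with some consequences and special cases.

First, take any imaginary $r$ satisfying \eqref{r}, and any $k_1,\dots,k_N\ge0$. By Lemma~\ref{A3} there are Stieltjes data with these values that satisfy (iii). Choosing $N_-=0$, we see that \emph{every finite subset of $(-2,2)$, with any finite multiplicities, is the point spectrum of a self-adjoint reflectionless operator $\hat A$.} The scattering operator does not depend on the $k_n$. Already for $N=1$ every multiplier \eqref{St} is allowed, since $\im S_{11}=-1/2$ rules out real zeros of $\Delta$.

Second, \eqref{St} gives $m_n(0)>m_n(\infty)$ unless $k_n=0$. In the class of Part~I, the Stieltjes data are therefore those satisfying (R1)--(R3). For such data, (R4) is equivalent to $n_0=0$ by Lemma~\ref{A2}. So \emph{in the class of Part~I, $\F$ is isometric if and only if (R1)--(R4) hold.}

Third, assume only (R1) and (R2), and let $\ell_\pm$ be the number of negative $\nu_n$ with $n\in I_\pm$. Then $\kappa_+=N_+-\ell_+$, $\kappa_-=\ell_+$ and $n_\infty=\ell_++\ell_-$. If $\tau$ has no real zeros, Theorem~\ref{defect} shows that ${\bf 1}-\F^*\F$ has exactly $\ell_-$ positive and $\ell_+$ negative eigenvalues. If instead (R3) holds, then $\F$ is bounded by Lemma~\ref{A2}, and the rank of ${\bf 1}-\F^*\F$ is the number of real zeros of $\tau$.

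Finally, here is an example in which the effect of a real zero can be seen directly. Take $r=(2\pi i/3,-\pi i/3)$ and $\nu_1=\nu_2=\sqrt3/2$. Then $T_1=T_2=t\equiv(2/\sqrt3)e^{4\pi x/3}$, and
\[
\Delta=\big(t-2/\sqrt3\big)\big(t+1/\sqrt3-i\big),\qquad u_1=u_2=\frac{i}{t+1/\sqrt3-i}.
\]
So $\Delta(0)=0$, although $u$ has no real poles. The operator $K$ has rank one, and its nonzero eigenvalue is
\[
\int_\R dx\,t\,|u_1|^2=\frac3{4\pi}\int_0^\infty\frac{dt}{(t+1/\sqrt3)^2+1}=\frac14 .
\]
Hence $K$ is not a projection, and $\F$ is not isometric.

\appendix
\renewcommand{\thesection}{A}
\setcounter{equation}{0}
\setcounter{theorem}{0}
\section*{Appendix A. Location of the zeros of $\Delta(x)$}

This appendix contains four lemmas. Their proofs use only the definitions in Sections~1--3. The first lemma was needed for the index formula.

\begin{lemma}\label{A1}
For contractive data and $s>0$, the function $\Delta_s$ has no zeros for $-1/4<\im x<0$.
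\end{lemma}

The next two show that (R4) is generic. For constant multipliers they prove the statement expected in Section~2 of Part~III.

\begin{lemma}\label{A2}
For Stieltjes data, $\Delta$ has no zeros for $-1<\im x<0$. Its zeros on the line $\im x=-1$ are its real zeros shifted by $-i$. Moreover, $u$ has no real poles.
\end{lemma}

\begin{lemma}\label{A3}
Fix Stieltjes data, and replace each $m_n$ by $t_nm_n$, with $t\in(0,\infty)^N$. The set of those $t$ for which $\Delta$ has a real zero is closed in $(0,\infty)^N$ and has measure zero.
\end{lemma}

The last lemma gives the optimal form of Lemmas~A.1 and~A.2 in Part~III. These cover $N_+N_-=0$ and the range $\cos\theta_j\ge0\ge\cos\theta_l$, where $j\in I_+$ and $l\in I_-$.

\begin{lemma}\label{A4}
Fix imaginary $r$, and assume (R2). Then (R4) holds for all $\nu\in(0,\infty)^N$ if and only if
\begin{equation}\label{order}
\cos\theta_j>\cos\theta_l\qquad\text{for all } j\in I_+,\ l\in I_-.
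\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{A1}]
Let $x=\xi+i\eta$ with $-1/4<\eta<0$. Then $\im X<0$, so no $Q_n(X)$ vanishes. Suppose $E_s(x)v=0$ with $v\ne0$, that is, $(S+T(x)-is\Pi)v=0$. We multiply the $m$th equation by $\bar v_{m'}e^{-2\eta\sigma_m}$ and sum over $m$. This gives
\begin{equation}\label{three}
\sum_{m,n}\bar v_m\frac{ie^{2\eta\bar\sigma_m}}{e^{\sigma_n-\bar\sigma_m}-1}v_n
+\sum_mf_m(X)e^{-2i\sigma_m\xi}\,\bar v_{m'}v_m-is\sum_me^{-2\eta\sigma_m}|v_{m'}|^2=0 .
\end{equation}
We show that the imaginary part of the left side is negative.

The third term has negative imaginary part, since $|\im(2\eta\sigma_m)|<\pi/2$. In the second term, the two members of a pair $m\ne m'$ give complex conjugate contributions. For $m=m'$ we have $e^{-2i\sigma_m\xi}>0$, and $\im f_m(X)\le0$ by \eqref{Her}.

Put $\kappa\equiv\eta+1/2$ and $\rho\equiv\sigma_n-\bar\sigma_m$. The imaginary part of the matrix in the first term has the elements
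\[
\frac{e^{2\eta\bar\sigma_m}-e^{2\eta\sigma_n+\rho}}{2(e^\rho-1)}=-\frac12e^{\eta(\bar\sigma_m+\sigma_n)}\frac{\sinh\kappa\rho}{\sinh(\rho/2)}.
\]
Now we use the standard integral
\[
\frac{\sinh\kappa\rho}{\sinh(\rho/2)}=\int_\R dt\,e^{it\rho}g(t),\qquad g(t)\equiv\frac{\sin2\pi\kappa}{\cosh2\pi t+\cos2\pi\kappa}>0,
\]
valid for $0<\kappa<1/2$ and $|\im\rho|<2\pi$. It shows that the first term has imaginary part
\[
-\frac12\int_\R dt\,g(t)\Big|\sum_nv_ne^{(\eta+it)\sigma_n}\Big|^2\le0 .
\]
This contradicts \eqref{three}.
\end{proof}

In the remaining proofs $r$ is imaginary. Then $T_n=m_n(X)e^{2\alpha_nx}$ and
\begin{equation}\label{H}
S=H-\tfrac i2\zeta\zeta^t,\qquad H_{mn}\equiv\tfrac12\cot\tfrac12(\theta_m+\theta_n).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{A2}]
Let $\epsilon\equiv-2\pi\im x\in(0,\pi]$. For $b>0$ we have $\arg(b-X)\in[0,\pi-\epsilon]$, while $\arg e^{2\alpha_nx}=-\alpha_n\epsilon/\pi\in(-\epsilon,0)$. So each of the terms into which \eqref{St} splits $T_n$ has negative imaginary part. Keeping only the first term, we get
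\begin{equation}\label{ImT}
-\im T_n(x)\ge c_ne^{2\alpha_n\re x}\sin(\alpha_n\epsilon/\pi)>0 .
\end{equation}
Hence $\im(S+T)<0$, and $\Delta\ne0$ for $-1/2\le\im x<0$.

Next, we have $ZT(x-i)Z=T(x)$ and $ZSZ=S+i\zeta\zeta^t=\bar S$. Therefore
\begin{equation}
\Delta(x-i)\prod_nz_n^2=\overline{\Delta(\bar x)}.
\end{equation}
This takes care of the other half of the strip and of its lower boundary.

Finally, we multiply \eqref{sys} by $u^*$ and take imaginary parts. This yields
\[
\sum_n(-\im T_n)|u_n|^2=-\re(\zeta^tu)-\tfrac12|\zeta^tu|^2\le\tfrac12 .
\]
By \eqref{ImT}, $u=O(\epsilon^{-1/2})$ as $x$ approaches a real point from below. A pole would give growth at least of order $\epsilon^{-1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{A3}]
Let $T$ be a real diagonal matrix, and suppose $(S+T)v=0$. The imaginary part of $v^*(S+T)v$ is $-|\zeta^tv|^2/2$. So $S+T$ is singular if and only if there is a \emph{real} vector $v\ne0$ with
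\begin{equation}\label{real}
\zeta^tv=0,\qquad T_nv_n=-(Hv)_n,\qquad n=1,\dots,N.
\end{equation}
Let $J$ be the support of $v$, so that $|J|\ge2$. Up to scaling, $v$ depends on $|J|-2$ parameters, and it determines $T_n$ for $n\in J$. The singular $T$ are thus covered by finitely many smooth images of manifolds of dimension $N-2$.

Consider the real $x$ for which no $m_n(X)$ is $0$ or $\infty$. For these, $t_n=T_ne^{-2\alpha_nx}/m_n(X)$ is a smooth function of $(T,x)$. The resulting $t$ are covered by smooth images of manifolds of dimension $N-1$, so they form a null set.

At each of the finitely many other real $x$, $\Delta(x)$ is a polynomial in $t$. It is not identically zero, since its term of lowest degree has a nonzero multiple of a principal minor of $S$ (possibly the empty one) as its coefficient. Its zero set is again null.

Closedness follows because the real zeros of $\Delta$ stay in a bounded interval when $t$ varies over a compact set.
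\end{proof}

\begin{proof}[Proof of Lemma~\ref{A4}]
By Lemma~\ref{A2} we need only consider real zeros. For real $x$ all $T_n$ are positive, and any positive $T$ occurs as $T(0)$ for some $\nu$. So we must decide when \eqref{real} has a solution $v\ne0$ with all $T_n>0$.

For any function $h$, \eqref{real} implies
\[
\sum_nh(\theta_n)T_nv_n^2=-\frac14\sum_{m,n}\big(h(\theta_m)+h(\theta_n)\big)\cot\tfrac12(\theta_m+\theta_n)\,v_mv_n .
\]
We choose $h=\sin\theta$ and $h=\sin2\theta$, and use
\begin{align*}
(\sin\theta+\sin\theta')\cot\tfrac12(\theta+\theta')&=\cos\theta+\cos\theta',\\
(\sin2\theta+\sin2\theta')\cot\tfrac12(\theta+\theta')&=2\cos(\theta-\theta')+\cos2\theta+\cos2\theta'.
\end{align*}
As $\sum_nv_n=0$, we obtain for every real $c$
\begin{equation}
\sum_n\sin\theta_n\,(\cos\theta_n-c)\,T_nv_n^2=-\frac14\Big|\sum_nv_ne^{i\theta_n}\Big|^2\le0 .
\end{equation}
When \eqref{order} holds, we can choose $c$ such that $\sin\theta_n(\cos\theta_n-c)>0$ for all $n$. Then $v=0$.

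Now suppose \eqref{order} fails. Equality is excluded by \eqref{r}, so $\theta_j+\theta_l>0$ for some $j\in I_+$ and $l\in I_-$. Let $v^0$ have $v^0_j=1$, $v^0_l=-1$ and all other components zero. Then
\[
-\frac{(Hv^0)_j}{v^0_j}=\frac{\sin\frac12(\theta_j-\theta_l)}{2\sin\theta_j\,\sin\frac12(\theta_j+\theta_l)}>0,\qquad
-\frac{(Hv^0)_l}{v^0_l}=\frac{\sin\frac12(\theta_l-\theta_j)}{2\sin\theta_l\,\sin\frac12(\theta_j+\theta_l)}>0 .
\]
For $n\ne j,l$ we have $(Hv^0)_n=H_{nj}-H_{nl}\ne0$. We give each such $v_n$ a small nonzero value, of the sign opposite to $(Hv^0)_n$. We keep $v_l=-1$ and adjust $v_j$ so that $\zeta^tv=0$. Then all of the numbers $T_n\equiv-(Hv)_n/v_n$ are positive, and $\nu_n\equiv1/T_n$ gives $\tau(0)=0$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{I} Ruijsenaars S N M, Reflectionless Analytic Difference Operators I. Algebraic Framework, {\it J. Nonlin. Math. Phys.} {\bf 8} (2001), 106--138.

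\bibitem{III} Ruijsenaars S N M, Reflectionless Analytic Difference Operators III. Hilbert Space Aspects, {\it J. Nonlin. Math. Phys.} {\bf 9} (2002), no.~2; arXiv:nlin/0211030.

\bibitem{hilb} Ruijsenaars S N M, Hilbert Space Theory for Reflectionless Relativistic Potentials, {\it Publ. RIMS Kyoto Univ.} {\bf 36} (2000), 707--753.

\bibitem{HR} Haworth S and Ruijsenaars S, Hilbert Space Theory for Relativistic Dynamics with Reflection. Special Cases, {\it J. Integrable Syst.} (2016), xyw003; arXiv:1607.06675.

\bibitem{RCD} Ruijsenaars S N M, A New Class of Reflectionless Second-Order A$\Delta$Os and Its Relation to Nonlocal Solitons, {\it Regul. Chaotic Dyn.} {\bf 7} (2002), 351--391.

\bibitem{higher} Ruijsenaars S N M, Isometric Reflectionless Eigenfunction Transforms for Higher-Order A$\Delta$Os, {\it J. Nonlin. Math. Phys.} {\bf 12} (2005), Suppl.~1.

\bibitem{OS} Odake S and Sasaki R, Reflectionless Potentials for Difference Schr\"odinger Equations, arXiv:1411.2307.

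\bibitem{KR} Kellendonk J and Richard S, The Topological Meaning of Levinson's Theorem, Half-Bound States Included, arXiv:0712.2339.

\bibitem{Ri} Richard S, Levinson's Theorem: An Index Theorem in Scattering Theory, arXiv:1506.08602.

\bibitem{Ma} Matsuno Y, Multiphase Solutions and Their Reductions for a Nonlocal Nonlinear Schr\"odinger Equation with Focusing Nonlinearity, arXiv:2302.05108.

\bibitem{RS} Reed M and Simon B, Methods of Modern Mathematical Physics. I. Functional Analysis, Academic Press, New York, 1972.

\bibitem{CH} Cordes H O and Herman E A, Gel'fand Theory of Pseudo Differential Operators, {\it Amer. J. Math.} {\bf 90} (1968), 681--717.

\bibitem{KN} Krein M G and Naimark M A, The Method of Symmetric and Hermitian Forms in the Theory of the Separation of the Roots of Algebraic Equations, {\it Linear Multilinear Algebra} {\bf 10} (1981), 265--308.

\end{thebibliography}
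\end{document}
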